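\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1]{\par\bigskip\noindent{\bf Proof of #1}\par\smallskip\noindent\ignorespaces}{\hfill$\square$\par}
\newcommand{\wh}{\widehat}
\newcommand{\n}{\mathbf{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dH}{\,d\mathscr{H}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dv}{\mathrm{div}}
\allowdisplaybreaks

\begin{document}
\title{Exact Rates, Adaptation and Shortest Confidence Intervals\\ for Surface Integrals on Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
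\maketitle

\begin{abstract}\noindent
We study the estimation of the integral of a known function over a level set of an $s$-H\"older density on $\R^d$. We determine the minimax risk up to a constant factor for every $d\ge2$ and $s>1$. There are three regimes, and in the roughest one the polynomial rate is improved by an explicit power of $\log n$. One estimator, which does not use $s$, is rate-minimax for the whole curve of surface integrals indexed by the level. At a fixed level it pays the smallest possible price for adaptation, which in the roughest regime is a constant. For inference we obtain a studentized normal limit for all $s>2$ in every dimension. In the smoothest regime, for non-integer $s$, we find the exact asymptotic length of the shortest equal-tailed honest confidence interval.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent with density $f$ on $\R^d$, $d\ge2$, and let $\M_c=f^{-1}(c)$ for a level $c>0$. We are interested in
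\[
\lambda_c(f,g)=\int_{\M_c}g\dH ,
\]
where $g$ is known and $\mathscr H$ is the $(d-1)$-dimensional Hausdorff measure. For $g\equiv1$ this is the surface area of the level set. As a function of $c$, the area is one of the Minkowski functionals used in cosmology (Schmalzing and G\'orski, 1998). Surface integrals also appear as constants in limit theorems for level set estimators (Cadre, 2006; Qiao and Polonik, 2019).

Cuevas et al.\ (2012) estimate the area consistently. The closest earlier work is Qiao (2021), who plugs in a kernel density estimator with bandwidth $h$. For $f$ with $\nu\ge2$ derivatives and $nh^{d+4}/\log n\to\infty$, Theorem 2.1 in the arXiv version of that paper gives the error bound
\[
O_p\big(h^\nu+(nh)^{-1/2}+(nh^{d+2})^{-1}\big),
\]
and a centered normal limit that requires $\nu>d+1$. The minimax rate is left there as an open problem. Chen and Gao (2026) prove the lower bound $n^{-s/(2s+1)}$ for smoothness $s$ and observe that Qiao's estimator attains it when $s\ge d+1$. These results leave open what happens for $s<d+1$ or unknown $s$, and how short a confidence interval can be.

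Our answers are expressed through the function
\begin{equation}\label{rate}
r_n(s,\ell)=\Big(\frac{\ell}{n}\Big)^{\frac{s}{2s+1}}
+\Big(\frac{\sqrt\ell}{n}\Big)^{\frac{4(s-1)}{4s+d+1}}
+\Big(\frac{1}{n^s(\log n)^{s+d}}\Big)^{\frac{2(s-1)}{2s+d}} .
\end{equation}
For every $s>1$ the minimax risk has the exact order $r_n(s,1)$, with no logarithmic gap between the bounds (Theorem \ref{T1}). For every $s>2$ there is an asymptotically normal estimator with the same limiting variance as in Qiao's theorem, at any polynomial rate slower than the minimax rate. When the first term of (\ref{rate}) dominates, we identify the best constant in the length of a confidence interval (Theorem \ref{T2}). If $s$ is unknown, or if all levels are to be estimated at once, the exact order is $r_n(s,\log n)$, and a single estimator solves both problems (Theorem \ref{T3}).

Several ideas come from the literature on functionals of a density. Expanding around a pilot estimator and estimating the quadratic and cubic terms with truncated kernels goes back to Bickel and Ritov (1988), Birg\'e and Massart (1995) and Kerkyacharian and Picard (1996); see also Robins et al.\ (2008). The random sign priors are those of Ingster (1987). Polynomial approximation and moment matching for nonsmooth functionals are due to Lepski et al.\ (1999) and Cai and Low (2011). With these tools Han et al.\ (2020) obtain a logarithmic gain and free adaptation for $L_r$ norms. The adaptation arguments follow Lepski (1990), Brown and Low (1996) and Efromovich and Low (1996). The link between optimal intervals for linear functionals and optimal recovery is due to Donoho (1994) and Armstrong and Koles\'ar (2018). The additional difficulty here is that the domain of integration is unknown. For small $s$, the uncertainty in its position is larger than the scale at which the integrand must be resolved. Lemma \ref{Lrough} and construction (c) in Section \ref{proofs} deal with this.

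The rest of this section gives notation and assumptions. Sections \ref{known} and \ref{unknown} treat known and unknown smoothness, and Section \ref{disc} lists what remains open. All proofs are in Section \ref{proofs}.

\subsection{Notation and geometric concepts}

Put $m=d-1$. We write $D^jf$ for the $j$-th derivative of $f$, measured in the operator norm of multilinear forms. With $k=\lceil s\rceil-1$, the H\"older seminorm is
\[
[f]_s=\sup_{x\ne x'}\|D^kf(x)-D^kf(x')\|\big/\|x-x'\|^{s-k}.
\]
The unit normal of a level set is $\n=\nabla f/\|\nabla f\|$. For twice differentiable $f$ let
\[
w_g=\dv(g\n)/\|\nabla f\|=\|\nabla f\|^{-1}\big[\n^T\nabla g+(d-1)Hg\big],
\]
where $H$ is the mean curvature. The derivative of $\lambda_c(\cdot,g)$ at $f$ in direction $u$ is $-\int_{\M_c}w_gu\dH$. We write $a\lesssim b$ if $a\le Cb$, and $a\lessapprox b$ if $a\le C(\log n)^Cb$. The constant $C$ never depends on $n$ or $f$, and $n$ is always assumed large.

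For a random field $Z$ on a subset of $\R^m$ we use two seminorms,
\[
\|Z\|_\circ=\sup_y\big(\E|Z(y)|^2\big)^{1/2},\qquad
\|Z\|_*=\sup_{\|\psi\|_2\le1}\Big(\Var\int\psi Z\Big)^{1/2}.
\]
We say that $Z$ has \emph{range} $b$ if $Z(y)$ and $Z(y')$ are uncorrelated for $\|y-y'\|>Cb$. If $Z$ has range $b$, and respectively if $Z$ and $Z'$ are independent, then
\begin{equation}\label{rules}
\|Z\|_*\lesssim b^{m/2}\|Z-\E Z\|_\circ,\qquad
\|ZZ'\|_*\le\|Z\|_*\|Z'\|_\circ+\|\E Z\|_\infty\|Z'\|_* .
\end{equation}
The first bound follows from $2|\psi(y)\psi(y')|\le\psi(y)^2+\psi(y')^2$. The second follows by conditioning on $Z'$.

\subsection{Assumptions and their discussion}

Fix $0<\delta_0<c_1\le c_2$ and $\epsilon_0,L,R_0>0$. The level $c$ lies in $[c_1,c_2]$. For $s>1$, let $\F(s)$ be the class of densities satisfying (F) below. We call $f^\circ\in\F(s)$ an \emph{interior point} if $f^\circ\in C_c^\infty$ and $[f^\circ]_s<L$.

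\medskip\noindent{\bf Assumptions}:

\smallskip\noindent(F) $[f]_s\le L$; $\;f(x)<c_1-\delta_0$ for $\|x\|\ge R_0$; and $\|\nabla f\|>\epsilon_0$ on $f^{-1}[c_1-\delta_0,c_2+\delta_0]$.

\smallskip\noindent(G) $g\in C^4(\R^d)$.

\smallskip\noindent(N) There are an interior point $f^\circ$ and $x_0\in\R^d$ with $f^\circ(x_0)=c$, $g(x_0)\ne0$, and $w_g(x_0)\ne0$, where $w_g$ is computed from $f^\circ$.

\medskip\noindent{\bf Discussion of the assumptions}:

\smallskip\noindent1. Assumption (F) is a uniform, global version of Qiao's condition (F1), with real $s>1$ in place of an integer $\nu\ge2$. On each unit ball, $f$ is within $O(L)$ of a polynomial whose $L^1$ norm is $O(1+L)$. Hence all derivatives of order less than $s$ are uniformly bounded, and $[f]_{s'}\lesssim 1+L$ for $s'\le s$.

\smallskip\noindent2. Assumption (G) holds throughout. Qiao assumes only $g\in C^2$. This also suffices for our upper bounds when $s\le2$ or $s>d/2-1$, which includes the range $s>d+1$; see Remark \ref{RC2}.

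\smallskip\noindent3. Assumption (N) is needed only for lower bounds. For $g\equiv1$ it holds as soon as some interior point attains the level $c$, because the mean curvature of a compact hypersurface cannot vanish identically.

\section{Surface integral estimation with known smoothness}\label{known}

Our first result gives the order of the risk together with a deviation inequality. Estimators may be randomized.

\begin{theorem}\label{T1}
Let $d\ge2$ and $s>1$.\\
(i) For $1\le\ell\le3\log n$ there is an estimator $\wh\lambda$ such that, for all $f\in\F(s)$,
\[
\PP_f\big(|\wh\lambda-\lambda_c(f,g)|>Cr_n(s,\ell)\big)\le e^{-\ell},\qquad
\E_f|\wh\lambda-\lambda_c(f,g)|^2\le Cr_n(s,\ell)^2 .
\]
(ii) Under (N), $\;\inf_{\wh\lambda}\sup_{f\in\F(s)}\E_f|\wh\lambda-\lambda_c(f,g)|\ge C^{-1}r_n(s,1)$.
\end{theorem}

\begin{remark}\label{R1}{\em
a) The positive roots of $4s^2+(d-3)s-2d$ and $4s^2-(d+5)s-4$ are
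\[
s_1=\frac{3-d+\sqrt{(d-3)^2+32d}}{8},\qquad s_2=\frac{d+5+\sqrt{(d+5)^2+64}}{8}.
\]
Evaluating the two polynomials at $1$, $2$ and $(d+3)/2$ shows that $1<s_1<2<s_2<(d+3)/2$. In (\ref{rate}) the third term dominates for $s<s_1$, the second for $s_1\le s<s_2$, and the first for $s\ge s_2$. Thus the rate $n^{-s/(2s+1)}$ is attainable exactly when $s\ge s_2$. For $d=3$ we have $s_2=1+\sqrt2$, and $s_2\sim d/4$ for large $d$.

b) The first term is the cost of estimating the derivative of $\lambda_c$, a linear functional. The second comes from wrinkles of wavelength $h$ and height $h^s$, which add an area of order $h^{2s-2}$. The third has a different origin. Such wrinkles can be placed in alternate layers of thickness $h$. Even if the pattern is known, the area then depends on the parity of the layer that contains the level set. That parity cannot be learned once $h$ is below the sup-norm estimation rate of $f$ divided by $\log n$.}
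\end{remark}

We turn to inference. For a kernel $\K\in C_c^\infty(\R)$ define
\[
\mathcal B_s(\K)=\sup_{[\phi]_s\le1}\Big|\int\K\phi-\phi(0)\Big|,\qquad
\mathcal A_s=\inf_{\K}\{\mathcal B_s(\K)+\|\K\|_2\}.
\]
Thus $\mathcal A_s$ is the usual one-dimensional optimal recovery constant. Let $0<\alpha<1$, and let $z_{\alpha/2}$ be the upper $\alpha/2$ quantile of $\mathscr N(0,1)$. An interval $[\wh a,\wh b]$ is called \emph{equal-tailed honest} if
\begin{equation}\label{honest}
\limsup_{n\to\infty}\sup_{f\in\F(s)}\max\big\{\PP_f(\lambda_c(f,g)<\wh a),\ \PP_f(\lambda_c(f,g)>\wh b)\big\}\le\alpha/2 .
\end{equation}
With $p=(2s+1)/(s+1)$, put
\[
D_\alpha(f)=\mathcal A_s\,L^{\frac1{2s+1}}\,(c\,z_{\alpha/2}^2)^{\frac s{2s+1}}\Big(\int_{\M_c}|w_g|^p\dH\Big)^{1/p}.
\]

\begin{theorem}\label{T2}
Let $d\ge2$ and $s>2$.\\
(i) Let $\mathcal B_s(\K)<\infty$, $nb_n\to\infty$ and $\sqrt{nb_n}\,r_n(s,1)\to0$. There are statistics $\wh\lambda$ and $\wh\sigma$ such that, for each $f\in\F(s)$,
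\[
\sqrt{nb_n}\,[\wh\lambda-\lambda_c(f,g)]\to_D\mathscr N(0,\sigma^2),\qquad
\wh\sigma^2\to_P\sigma^2:=c\,\|\K\|_2^2\,\lambda_c(f,w_g^2).
\]
(ii) If $s>s_2$, there is an equal-tailed honest interval with $n^{s/(2s+1)}(\wh b-\wh a)\to_P2D_\alpha(f)$ for each $f\in\F(s)$.\\
(iii) Let $s$ be a non-integer, $f^\circ$ an interior point and $0<D<D_\alpha(f^\circ)$. Every equal-tailed honest interval satisfies
\[
\limsup_{n\to\infty}\PP_{f^\circ}\big(n^{s/(2s+1)}(\wh b-\wh a)\le2D\big)<1 .
\]
\end{theorem}

\begin{remark}{\em
a) If $\sigma>0$, part (i) gives a studentized normal limit. The variance is that of Qiao's theorem when $\K$ is the one-dimensional marginal of a spherically symmetric kernel. The condition $\nu>d+1$ is replaced by $s>2$.

b) The interval in (ii) smooths along the estimated normals, with a bandwidth proportional to $|w_g|^{1/(s+1)}$. With a constant bandwidth, the same calculation gives $\|w_g\|_1^{1/(2s+1)}\|w_g\|_2^{2s/(2s+1)}$ in place of $\|w_g\|_p$. By H\"older's inequality this is strictly larger unless $|w_g|$ is constant on its support.}
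\end{remark}

The next three subsections construct the estimators. With a view to Section \ref{unknown}, all constants in them are uniform over $\ell$, $c$, and $s$ in a fixed interval $[\underline s,\overline s]\subset(1,\infty)$.

\subsection{Reduction to graphs}

Draw five independent Poisson numbers with mean $n/10$, and take disjoint subsamples of these sizes. The sample is too small for this with probability $O(e^{-n/C})$, and then we output zero. Changing $n$ by a constant factor does not affect (\ref{rate}). So we may assume that we observe five independent Poisson processes with intensity $nf$.

Let $C_*\ge1$ be the constant of Lemma \ref{Lrough} below, and define
\begin{gather*}
h_1=(\ell/n)^{\frac1{2s+1}},\qquad h_2=(\ell/n^2)^{\frac1{4s+d+1}},\qquad
\mu=1+\frac1{2C_*}\log_+\big(n^{-\frac s{2s+d}}/h_2\big),\\
h=\max\big\{h_2,\ (n^s\mu^{s+d})^{-\frac1{2s+d}}\big\},\qquad
\omega_n=n^{-1}h^{-\frac{d+5}2},\qquad \rho_n(s,\ell)=h_1^s+h^{2s-2}.
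\end{gather*}
The pilot bandwidth $h_0$ is $(\log n/n)^{1/(2s+d)}$, increased by a factor less than two so that $h_0/h$ is a power of two. Put $\delta=h_0^{s-1}$ and $\mathcal D=\{h,2h,4h,\dots,h_0\}$.

\begin{lemma}\label{Lscale}
With constants that do not depend on $C_*$, there is $\eta>0$ such that
\begin{equation}\label{scales}
n^\eta h_0^2\le h\le n^{-\eta}h_0,\qquad h_0^s\lesssim h\log n .
\end{equation}
Moreover $e^{C_*\mu}\omega_n\lesssim h^{2s-2}/\sqrt\ell$. Changing $s$ by $1/\log n$ changes $\rho_n(s,\ell)$ by a bounded factor, and for each fixed $s$ we have $\rho_n(s,\ell)\asymp r_n(s,\ell)$.
\end{lemma}

In particular $\delta^4\le h^{2s-2}$, so an expansion to third order will suffice. The pilot $f_0$ is the kernel estimator computed from the first process, with bandwidth $h_0$ and a $C_c^\infty$ kernel of order greater than $\overline s$.

\begin{lemma}\label{Lpilot}
There is a constant $\varrho>0$ such that the following hold on an event $\mathcal E$ for the first process with $\PP_f(\mathcal E)\ge1-n^{-4}$.\\
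(i) On $\{\|x\|\le R_0+1\}$ we have $\|D^j(f_0-f)\|\lesssim h_0^{s-j}$ for $j<s$, and $\|D^jf_0\|\lesssim1+h_0^{s-j}$ for $j\le4$.\\
(ii) Take a ball of radius $\varrho$ centered in $\{\|x\|\le R_0\}$. Using $f_0$ only, one can do one of two things. Either one certifies that $f$ and $f_0$ avoid the value $c$ on the ball. Or one chooses orthonormal coordinates $(y,z)\in\R^m\times\R$ at its center, such that on a cylinder $\{\|y\|\le2\varrho,\ |z|\le C\varrho\}$ containing the ball we have $\partial_zf,\partial_zf_0\ge\epsilon_0/4$, and the $c$-level sets of $f$ and $f_0$ are graphs $z=\gamma(y)$ and $z=\gamma_0(y)$ over $\{\|y\|\le2\varrho\}$.
\end{lemma}

From now on we condition on the first process and assume that $\mathcal E$ holds. Take a fixed smooth finite partition of unity subordinate to such balls. It suffices to treat one ball at a time, with $g$ multiplied by the corresponding cutoff. The target is then $\Phi(\gamma)$, where
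\[
\Phi(\gamma)=\int A(y,\gamma,\nabla\gamma)\,dy,\qquad A(y,z,q)=g(y,z)\sqrt{1+\|q\|^2},
\]
and $A=0$ for $\|y\|\ge\varrho$. Put $\kappa(y)=\partial_zf_0(y,\gamma_0(y))$ and $Je=(e,\nabla e)$. Taylor's formula and an integration by parts give, for bounded $Je$,
\begin{equation}\label{taylor}
\Phi(\gamma_0+e)=\Phi(\gamma_0)+\int we+\int Q_2(Je,Je)+\int Q_3(Je,Je,Je)+O(\|Je\|_\infty^4).
\end{equation}
Here $Q_2$ and $Q_3$ are symmetric multilinear forms with known bounded coefficients. Also $w=\dv(g\n_0)$ evaluated at $(y,\gamma_0(y))$, where $\n_0=\nabla f_0/\|\nabla f_0\|$, so $|w|\lesssim1+h_0^{s-2}$.

A number $I$, depending on $f$ and $f_0$, is called \emph{estimable at rate $\rho$} if we can compute from the data a field $Z$ on $\{\|y\|\le\varrho\}$ with two properties. First, apart from the pilot, $Z(y)$ uses only the points whose $y$-coordinate is within $O(h_0)$ of $y$. Second,
\begin{equation}\label{estimable}
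\Big|\int\E Z-I\Big|\lesssim\rho,\qquad \|Z\|_*\lesssim\rho/\sqrt\ell,\qquad \|\E Z\|_\infty\lesssim h_0^s+\delta^2 .
\end{equation}
This notion is stable under finite sums and under changing $I$ by $O(\rho)$. Both upper bound theorems above rest on the next result.

\begin{proposition}\label{P}
The following quantity is estimable at rate $h^{2s-2}$:
\[
\Phi(\gamma)-\Phi(\gamma_0)\quad\text{if }s\le2,\qquad\quad
\Phi(\gamma)-\Phi(\gamma_0)+\int\frac w\kappa\,[f(y,\gamma_0(y))-c]\,dy\quad\text{if }s>2 .
\]
\end{proposition}

\subsection{Estimation of quadratic and cubic terms}

In the coordinates $(y,z)$ we use the kernel $K(y,z)=K^{\rm t}(y)K^{\rm n}(z)$. The factor $K^{\rm t}\in C_c^\infty(\R^m)$ has order greater than $\overline s$. The factor $K^{\rm n}$ is a real Schwartz function whose Fourier transform equals one near zero and is supported in $[-1,1]$. Let $K_b=b^{-d}K(\cdot/b)$ and $f_b=K_b*f$. Let $\wh f_b=n^{-1}\sum_iK_b(\cdot-X_i)$, computed from one of the remaining processes. We have the standard bounds
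\begin{equation}\label{kernel}
\|D^j(f_b-f)\|_\infty\lesssim b^{s-j}\quad(j<s),\qquad
\E\|D^j(\wh f_b-f_b)(x)\|^2\lesssim(nb^{d+2j})^{-1}\quad(j\le2).
\end{equation}
Values of $\wh f_b$ whose $y$-coordinates are more than $Cb$ apart are independent.

Put $t=h^{\max(1,\,2-2/s)}$ and $u=f_t-f_0$. A \emph{jet of order $j$}, where $j\le2$ and $j<s$, is a function
\[
\xi(y)=h_0^{j-1}(\partial u)(y,\gamma_0(y)),
\]
with $\partial$ a partial derivative of order $j$. Every jet is $O(\delta)$.

\begin{lemma}\label{Lprod}
Let $a$ be a known function with $|a|\lesssim1$, supported in $\{\|y\|\le\varrho\}$. Let $\xi,\xi'$ be jets of order at most one, and let $\xi''$ be any jet. Then $\int a\xi\xi'$ and $\int a\xi\xi'\xi''$ are estimable at rate $h^{2s-2}$.
\end{lemma}

\subsection{Estimation of a rough graph}

For $s\le2$, a finite expansion around $\gamma_0$ is not accurate enough, because $|\gamma-\gamma_0|$ can be as large as $h\log n$. We use instead that $f_b$ is entire in $z$, so that it can be evaluated without bias at an unknown point. The following is a special case of the Fock space isometry for Poisson processes (Last and Penrose, 2011).

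\begin{lemma}\label{Lpois}
Let $\{X_i\}$ be a Poisson process with finite intensity measure $\nu$, let $\varphi$ be a bounded complex function, and let $\theta^0\in\mathbb C$. Put $\theta=\theta^0+\int\varphi\,d\nu$ and $\sigma^2=\int|\varphi|^2d\nu$. For $G$ entire of exponential type, define the finite sum
\[
\mathsf U(G)=\sum_{j\ge0}G^{(j)}(\theta^0)\sum_{i_1<\dots<i_j}\varphi(X_{i_1})\cdots\varphi(X_{i_j}).
\]
Then $\E\,\mathsf U(G)=G(\theta)$ and $\E|\mathsf U(G)-G(\theta)|^2=\sum_{j\ge1}|G^{(j)}(\theta)|^2\sigma^{2j}/j!$.
\end{lemma}

We apply this to two Newton steps for the equation $f(y,z)=c$. The inner step is written as a polynomial in a complex variable $\zeta$, whose $j$-th coefficient is the contribution of the $j$-th dyadic scale. We then truncate the power series of the composition. Cauchy's estimate on a large circle controls the bias, and on a small circle it controls the variance. The outcome is the following.

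\begin{lemma}\label{Lrough}
Let $s\le2$ and $v=\gamma-\gamma_0$. There is a field $V$, computed from two Poisson processes and using only points within $O(h_0)$ in the $y$-coordinate, such that
\[
\|\E V-v\|_\infty\lesssim h^s,\qquad \|\nabla(\E V-v)\|_\infty\lesssim h^{s-1}.
\]
Let $V'$ be an independent copy, and let $\partial,\partial'$ be partial derivatives of order at most one. For a constant $C_*$ that does not depend on $\mu$,
\[
h_0^{s-2}\|V\|_*+\|\partial V\,\partial'V'\|_*\lesssim e^{C_*\mu}\omega_n .
\]
\end{lemma}

\section{Surface integral estimation with unknown smoothness}\label{unknown}

We now drop the knowledge of $s$, and estimate the curve $c\mapsto\lambda_c(f,g)$ on $[c_1,c_2]$.

\begin{theorem}\label{T3}
Let $d\ge2$ and $1<\underline s<\overline s$.\\
(i) There is an estimator $(\wh\lambda_c)_{c\in[c_1,c_2]}$, not depending on $s$, such that for every $s\in[\underline s,\overline s]$,
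\[
\sup_{f\in\F(s)}\E_f\sup_{c\in[c_1,c_2]}|\wh\lambda_c-\lambda_c(f,g)|\le C_s\,r_n(s,\log n).
\]
(ii) If $c_1<c_2$ and (N) holds at some level in $[c_1,c_2]$, then for every estimator, even one that uses $s$, the left side is at least $C^{-1}r_n(s,\log n)$.\\
(iii) Fix $c$ and assume (N). If $\E_{f^\circ}|\wh\lambda-\lambda_c(f^\circ,g)|\le n^{-\eta}r_n(s,1)$ for some $\eta>0$ and all large $n$, then
\[
\sup_{f\in\F(s)}\E_f|\wh\lambda-\lambda_c(f,g)|\ge C_\eta^{-1}r_n(s,\log n).
\]
\end{theorem}

\begin{remark}{\em
The hypothesis in (iii) holds for any estimator that comes within a factor $n^{o(1)}$ of the minimax rate on a class $\F(s')$ containing $f^\circ$, with $s'>s$. So the price of adaptation at a fixed level is exactly $(\log n)^{s/(2s+1)}$ for $s\ge s_2$, and $(\log n)^{2(s-1)/(4s+d+1)}$ for $s_1\le s<s_2$. For $s<s_1$ there is no price. For the whole curve, adaptation is free at every $s$.}
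\end{remark}

\section{Discussion}\label{disc}

For known integrands, Theorems \ref{T1} and \ref{T3} settle the order of the risk in every dimension and for every $s>1$. We have not found the exact constant for $s\le s_2$, and we give no limit distribution for $s\le2$. In these ranges Theorem \ref{T1}(i) still provides honest intervals of length $O(r_n(s,1))$. The estimators use the constants in (F) and were designed for their rates, without regard to computation. Integrands that depend on derivatives of $f$, such as the Willmore energy, are not covered.

\section{Proofs}\label{proofs}

\begin{pf}{Lemma \ref{Lscale}}
We have $1\le\mu\le\log n$ and $h_2\le h\le\max\{h_2,n^{-s/(2s+d)}\}$. The first claim in (\ref{scales}) follows from $2s+d<4s+d+1<2(2s+d)$ and $s\ge\underline s>1$. The second follows from $h\ge(n^s(\log n)^{s+d})^{-1/(2s+d)}\asymp h_0^s/\log n$.

Next, $\sqrt\ell\,\omega_n/h^{2s-2}=(h_2/h)^{(4s+d+1)/2}\le h_2/h$. Let $q=n^{-s/(2s+d)}/h_2$. If $q\le1$, then $\mu=1$ and $h=h_2$. If $q>1$, then $h_2/h\le\mu/q$ and $e^{C_*\mu}=e^{C_*}q^{1/2}$. In both cases $e^{C_*\mu}h_2/h\lesssim1$.

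Changing $s$ by $1/\log n$ changes $h_1,h_2,q,\mu$, and hence $\rho_n$, by bounded factors. For fixed $s<s_1$, the number $q$ grows polynomially, so $\mu\asymp\log n$. For $s\ge s_1$ we have $q\le1$, and the third term of (\ref{rate}) is at most the second. Thus $\rho_n\asymp r_n$.
\end{pf}

\begin{pf}{Lemma \ref{Lpilot}}
(i) The means obey the stated bounds by Taylor's formula. At a point, $D^jf_0$ is a Poisson sum with variance $O(n^{-1}h_0^{-d-2j})$ and jumps $O(n^{-1}h_0^{-d-j})$. Since $nh_0^d\ge\log n$, Bernstein's inequality bounds its deviation by $C(\log n/(nh_0^{d+2j}))^{1/2}\lesssim h_0^{s-j}$, with probability $1-n^{-C'}$ for any prescribed $C'$. A union bound over a polynomially fine grid finishes the proof, because the Lipschitz constants are polynomial in $n$ when the process has at most $2n$ points.

(ii) Let $C_1$ be $2$ plus a bound for $\|\nabla f\|$ on $\F(s)$, and let $x$ be the center. If $|f_0(x)-c|>C_1\varrho$, the first alternative holds by (i). Otherwise, for small $\varrho$, (F) gives $\|\nabla f(x)\|>\epsilon_0$. Take the $z$-axis along $\nabla f_0(x)$, and put $C=1+16C_1/\epsilon_0$. The gradients in $\F(s)$ are equicontinuous, so $\partial_zf\ge\epsilon_0/2$ on the cylinder if $\varrho$ is small. Also $|f(y,0)-c|\le3C_1\varrho$. Hence $f(y,\cdot)-c$ has a unique zero, which lies in $|z|\le C\varrho/2$. The same argument applies to any function within $o(1)$ of $f$ in $C^1$, in particular to $f_0$ and $f_t$.
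\end{pf}

\begin{pf}{Lemma \ref{Lprod}}
Different factors are estimated from different processes. For $0<b\le h_0$, let $\wh\xi_b$ be defined as $\xi$ with $\wh f_{b\vee t}$ in place of $f_t$, and put $\wh\xi_{2h_0}=0$. Write $\xi_b=\E\wh\xi_b$, $\Delta_b\wh\xi=\wh\xi_b-\wh\xi_{2b}$ and $\sigma_b=(nb^{d+2})^{-1/2}$. For jets of order at most one, (\ref{kernel}) and (\ref{rules}) give
\begin{equation}\label{jets}
|\xi_b-\xi|\lesssim b^{s-1},\qquad \|\Delta_b\wh\xi\|_\circ\lesssim\sigma_b+b^{s-1},\qquad \|\wh\xi_b\|_*\lesssim(nb^3)^{-1/2}.
\end{equation}

{\em Two factors.} Let $b^*=h(h/b)^{5/4}$ and
\[
\Pi=\sum_{b\in\mathcal D}\big[\Delta_b\wh\xi\,(\wh\xi'_{b^*}-\wh\xi'_{2b})+(\wh\xi_{b^*}-\wh\xi_b)\,\Delta_b\wh\xi'\big].
\]
Telescoping the products $(\xi-\xi_b)(\xi'-\xi'_b)$ yields
\[
\xi\xi'-\E\Pi=(\xi-\xi_h)(\xi'-\xi'_h)+\sum_{b\in\mathcal D}\big[\Delta_b\xi\,(\xi'-\xi'_{b^*})+(\xi-\xi_{b^*})\Delta_b\xi'\big].
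\]
This is $O(h^{2s-2})$, because $bb^*=h^2(h/b)^{1/4}$. By (\ref{scales}),
\[
b^{s-1}/\sigma_b\lesssim\sqrt{\log n}\,(b/h_0)^{s+d/2}\lesssim(b/h)^{1/16}.
\]
Apply (\ref{rules}) with $Z'$ equal to the increment $\Delta_b\wh\xi$ or $\Delta_b\wh\xi'$. Since $d\ge2$,
\[
\|\Pi\|_*\lesssim\sum_{b\in\mathcal D}\big(n(b^*)^3\big)^{-1/2}\sigma_b\,(b/h)^{1/16}
=\omega_n\sum_{b\in\mathcal D}(h/b)^{\frac{d+2}2-\frac{15}8-\frac1{16}}\lesssim\omega_n .
\]
Also $|\E\Pi|\lesssim\delta^2$. By Lemma \ref{Lscale}, $Z=a\Pi$ satisfies (\ref{estimable}).

{\em Three factors.} Let $\vartheta=h^2h_0^{-1}(\log n)^{-1/(s-1)}$ and $S=\sum\Delta_b\wh\xi\,\Delta_{b'}\wh\xi'$, summed over $b,b'\in\{2^{-j}h_0:j\ge0\}$ with $bb'\ge\vartheta$. Take $Z=a\wh\xi''_tS$. Since $\E\wh\xi''_t=\xi''$, the bias is at most
\[
C\delta\sum_{bb'<\vartheta}(bb')^{s-1}\lesssim\delta\,\vartheta^{s-1}\log n=h^{2s-2},
\]
and $|\E Z|\lesssim\delta^3$. By (\ref{jets}), $\|S\|_\circ\lessapprox n^{-1}(h^2/h_0)^{-(d+2)/2}$, and $S$ has range $h_0$. Furthermore $\|\wh\xi''_t\|_*\lesssim h_0(nt^5)^{-1/2}$ and $\delta h_0^{m/2}\lessapprox(nh_0^3)^{-1/2}\le h_0(nt^5)^{-1/2}$. Therefore (\ref{rules}) gives
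\[
\|Z\|_*^2\lessapprox\frac{h_0^2}{nt^5}\cdot\frac{(h_0/h^2)^{d+2}}{n^2}
=\omega_n^2\,n^{-1}h^{1-d}h_0^{d+4}t^{-5}\le\omega_n^2\,h^{2s+7/2}t^{-5}.
\]
The last step uses $n^{-1}\le h^{(4s+d+1)/2}$ and $h_0^2\le h$. Both $2s+7/2-5$ and $2s+7/2-(10-10/s)$ exceed $1/2$ for $s>1$. So $h^{2s+7/2}t^{-5}\le h^{1/2}$, which absorbs the logarithms.
\end{pf}

\begin{pf}{Lemma \ref{Lpois}}
For $G_a(z)=e^{a(z-\theta^0)}$ we have $\mathsf U(G_a)=\prod_i(1+a\varphi(X_i))$. The generating functional of the Poisson process gives $\E\,\mathsf U(G_a)=G_a(\theta)$ and
\[
\E\,\mathsf U(G_a)\overline{\mathsf U(G_{a'})}=G_a(\theta)\overline{G_{a'}(\theta)}\,e^{a\overline{a'}\sigma^2}
=\sum_{j\ge0}G_a^{(j)}(\theta)\overline{G_{a'}^{(j)}(\theta)}\,\sigma^{2j}/j! .
\]
A general $G$ equals $(2\pi i)^{-1}\oint G_a\sum_jG^{(j)}(\theta^0)a^{-j-1}da$ over a large circle. Integrate the two identities along this circle.
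\end{pf}

\begin{pf}{Lemma \ref{Lrough}}
We suppress $y$ where possible.

{\em Step 1: two Newton steps.} Let $G(z)=z-[f(y,z)-c]/\kappa$. Then $G(\gamma)=\gamma$, $|\gamma-\gamma_0|\lesssim h_0^s$, and $|G'(z)|\lesssim\delta$ for $|z-\gamma_0|\le h_0$. By (\ref{scales}),
\begin{equation}\label{newton}
|G(G(\gamma_0))-\gamma|\lesssim h_0^s\delta^2\lesssim h\log n\,(n^{-\eta}h)^{s-1}\lesssim h^s .
\end{equation}
Put $G_{h_0}(z)=z-[f_{h_0}(y,z)-c]/\kappa$, and $G_b(z)=-(f_b-f_{2b})(y,z)/\kappa$ for the other $b\in\mathcal D$. Then $\sum_bG_b=G+O(h^s)$ on the real line. Define $\wh G_b$ in the same way from the estimators $\wh f_b$ of one Poisson process.

The function $f_b(y,\cdot)$ has spectrum in $[-1/b,1/b]$. Apply Bernstein's inequality for band-limited functions to $f_b-f_{2b}$ and to $\partial_z^2f_{h_0}=O(h_0^{s-2})$. Apply Plancherel's identity to the kernels, and note that $G'_{h_0}=O(\delta)$ near $\gamma_0$. For real $z$ with $|z-\gamma_0|\le h_0$ we obtain, with $C$ independent of $j$,
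\begin{equation}\label{bern}
|G_b^{(j)}(z)|\le Cb^{s-j}\quad(j\ge1),\qquad
\big(\E|(\wh G_b-G_b)^{(j)}(z)|^2\big)^{1/2}\le C(nb^d)^{-1/2}b^{-j}\quad(j\ge0).
\end{equation}
By Taylor series, the same bounds hold at $z+z'$, for $z'\in\mathbb C$, with an extra factor $e^{|z'|/b}$.

{\em Step 2: the inner step.} Let $\beta=(nh)^{-1/(s+d)}$. The definition of $h$ and (\ref{scales}) give
\begin{equation}\label{beta}
\beta^s\le\mu h,\qquad (n\beta^d)^{-1}=h\beta^s\le\mu h^2,\qquad \beta\lesssim h_0 .
\end{equation}
Let $j_0\ge0$ be the least integer with $2^{-j_0}\beta\le h$. For $\zeta\in\mathbb C$ put
\[
K^\zeta=K_\beta+\sum_{j=1}^{j_0}\zeta^j(K_{2^{-j}\beta}-K_{2^{1-j}\beta}),\qquad
\theta(\zeta)=\gamma_0-[(K^\zeta*f)(y,\gamma_0)-c]/\kappa .
\]
Then $\theta(1)=G(\gamma_0)+O(h^s)$, and $\theta(0)=\gamma_0+O(h_0^s)$ is real. Fix $\varepsilon=1/(32d)$, $R=2^{s-\varepsilon}$ and $r=2^{-d/2-\varepsilon}$. Summing geometric series and using (\ref{beta}), we get
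\begin{equation}\label{circles}
|\theta(\zeta)-\theta(0)|\le C\mu h\quad(|\zeta|\le R),\qquad
n^{-1}\|K^\zeta\|_2^2\le C\mu h^2\quad(|\zeta|\le r).
\end{equation}
Apply Lemma \ref{Lpois} to a second process, with $\theta^0=\gamma_0+c/\kappa$ and $\varphi(x)=-K^\zeta((y,\gamma_0)-x)/(n\kappa)$. Then $\theta=\theta(\zeta)$, and $\sigma^2\le C\mu h^2$ for $|\zeta|\le r$. The statistic $W_b(\zeta)=\mathsf U(\wh G_b)$ is a polynomial in $\zeta$ with real coefficients, and $\E W_b(\zeta)=G_b(\theta(\zeta))$.

For $b=2^ih$, let $V_b$ be the sum of the coefficients of $W_b$ up to degree
\[
P=\lceil(\tfrac12+2\varepsilon)i+C'\mu\rceil ,
\]
where $C'$ is a large constant. Define $V_0=\sum_{b\in\mathcal D}V_b-\gamma_0$ and $V=K^{\rm t}_h*V_0$, the convolution being in $y$.

{\em Step 3: bias.} On $|\zeta|=R$, (\ref{bern}) and (\ref{circles}) give
\[
|G_b(\theta(\zeta))-G_b(\theta(0))|\le Cb^s(e^{C\mu h/b}-1)\le Cb^{s-1}h\,e^{C\mu}.
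\]
We have $(s-\varepsilon)(\frac12+2\varepsilon)\ge s-1+\varepsilon$, because $1<s\le2$. So for large $C'$, Cauchy's estimate yields
\[
|\E V_b-G_b(\theta(1))|\lesssim R^{-P}h^s2^{(s-1)i}e^{C\mu}\lesssim h^s2^{-\varepsilon i}.
\]
Summing over $b$ and using (\ref{newton}), we find $\E V_0=v+O(h^s)$. The seminorms $[\gamma]_s$ and $\|D^2\gamma_0\|_\infty h^{2-s}$ are bounded. Hence convolution with $K^{\rm t}_h$ changes $v$ by $O(h^s)$ and $\nabla v$ by $O(h^{s-1})$. It also maps a function that is $O(h^s)$ to one whose gradient is $O(h^{s-1})$. This proves the first two claims.

{\em Step 4: variance.} For $|\zeta|=r$ write
\[
W_b-\E W_b=\mathsf U(\wh G_b-G_b)+\big[\mathsf U(G_b)-G_b(\theta(\zeta))\big].
\]
By Lemma \ref{Lpois}, (\ref{bern}) and (\ref{circles}), the two terms have $L^2$ norms at most $Ce^{C\mu}(nb^d)^{-1/2}$ and $Ce^{C\mu}b^s$. Here we used $\sum_j(\sigma/b)^{2j}/j!\le e^{C\mu}$. Given the second process, the first term is centered, and its values at points $y$ more than $Cb$ apart are independent, for all choices of $\zeta$. So it has range $b$. The second term has range $h_0$.

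Now $V_b=(2\pi i)^{-1}\oint_{|\zeta|=r}W_b(\zeta)\sum_{j\le P}\zeta^{-j-1}d\zeta$. This operation multiplies the above norms by at most $Cr^{-P}\le Ce^{C\mu}(b/h)^{d/4+1/16}$. Collect all the second terms into the piece $b=h_0$, and use $h_0^s\lesssim\sqrt{\log n}\,(nh_0^d)^{-1/2}$ and (\ref{scales}). We obtain $V_0-\E V_0=\sum_{b\in\mathcal D}Z_b$, where $Z_b$ is centered, has range $b$, and
\[
\|Z_b\|_\circ\lesssim a_b:=e^{C\mu}(nh^d)^{-1/2}(h/b)^{d/4-1/8}.
\]
Also $h_0^s\lesssim a_{h_0}$.

Consequently $\partial V$ is the sum of its mean, which is $O(\delta)=O(a_{h_0}/h)$, and of centered fields with range $b$ and $\|\cdot\|_\circ\lesssim a_b/h$. In each term of the product $\partial V\,\partial'V'$, apply (\ref{rules}) with $Z$ the centered factor of smaller range. Since $a_b$ decreases geometrically in $b\in\mathcal D$,
\[
\|\partial V\,\partial'V'\|_*\lesssim h^{-2}\sum_{b\in\mathcal D}b^{m/2}a_b^2
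=e^{2C\mu}\omega_n\sum_{b\in\mathcal D}(h/b)^{1/4}\lesssim e^{2C\mu}\omega_n .
\]
Finally $h_0^{s-2}\|V\|_*\lesssim h^{-2}a_{h_0}\sum_bb^{m/2}a_b$, which obeys the same bound.
\end{pf}

\begin{pf}{Proposition \ref{P}}
We first record that
\begin{equation}\label{pert}
|e|\lesssim t^s,\ \ \|\nabla e\|\lesssim t^{s-1}\quad\Longrightarrow\quad
|\Phi(\gamma+e)-\Phi(\gamma)|\lesssim t^s+t^{2s-2}\lesssim h^{2s-2}.
\end{equation}
Indeed, up to $O(t^s+t^{2s-2})$ the difference is $\int a^T\nabla e$. Here $a=\nabla_qA(y,\gamma,\nabla\gamma)$ is H\"older of order $s'=\min(s-1,1)$. Its mollification $a_t$ at scale $t$ satisfies $\|a-a_t\|\lesssim t^{s'}$ and $|\dv\,a_t|\lesssim t^{s'-1}$. Integrating the part with $a_t$ by parts gives the bound $t^{s-1+s'}$.

{\em Case $s\le2$.} Here $t=h$. Let $\bar v=\E V$, so that $\|J\bar v\|\lesssim\delta$. By (\ref{pert}) we may replace $\gamma$ with $\gamma_0+\bar v$, and then use (\ref{taylor}). By Lemmas \ref{Lrough} and \ref{Lscale}, the field $Z=wV+Q_2(JV,JV')$ satisfies (\ref{estimable}) for the linear and quadratic terms, with zero bias.

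For the cubic term, note that $\nabla\gamma=\Gamma(\nabla f(y,\gamma))$ and $\nabla\gamma_0=\Gamma(\nabla f_0(y,\gamma_0))$, where $\Gamma(q,q')=-q/q'$ for $(q,q')\in\R^m\times\R$. Moreover
\[
\nabla f(y,\gamma)-\nabla f_0(y,\gamma_0)=\nabla u(y,\gamma_0)+O(h_0^{s(s-1)}+h^{s-1}).
\]
Linearize $\Gamma$ and use (\ref{scales}). Then $J\bar v$ equals a linear form in jets of order one, with known bounded coefficients, plus $O(h^{s-1}\log n)$. The resulting error in the cubic term is $O(\delta^2h^{s-1}\log n)=O(h^{2s-2})$, and Lemma \ref{Lprod} applies.

{\em Case $s>2$.} By (\ref{kernel}) and (\ref{pert}) we may replace $\gamma$ with the graph $\gamma_0+v$ of $\{f_t=c\}$, where $|v|\lesssim h_0\delta$. Expanding $f_0+u$ in $z$ at $(y,\gamma_0)$ gives
\begin{equation}\label{root}
0=u+(\kappa+\partial_zu)v+\tfrac12(\partial_z^2f_0+\partial_z^2u)v^2+\tfrac16\partial_z^3f_0\,v^3+O(\delta^4).
\end{equation}
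To check the remainder, note that the expansion of $f_0$ contributes $(1+h_0^{s-4})v^4$. That of $u$ contributes $h_0^{s-3}|v|^3$, plus $|v|^s\lesssim h_0^{s^2}$ if $s\le3$. All of these are $O(\delta^4)$, since $s^2\ge4s-4$.

We have $D^2f_0=O(1)$ and $D^3f_0=O(1/h_0)$. Divide (\ref{root}) by $h_0\kappa$, solve for the linear term $v/h_0$, and substitute the result into itself twice. This gives
\[
v=h_0(p_1+p_2+p_3)+O(\delta^4).
\]
Each $p_j$ is a homogeneous polynomial of degree $j$ in jets, with known bounded coefficients. A jet of order two occurs only in $p_3$, and at most once in each monomial. The leading term is $v_1:=h_0p_1=-\bar u/\kappa$, where $\bar u(y)=u(y,\gamma_0(y))$. Put $e=v-v_1$. Since $\delta\le h_0$, we have $e=h_0p_2+O(h_0\delta^3)$.

Next we bound $\nabla e$. Let $F(y,z)=f_t(y,\gamma_0(y)+z)-c$, so that $\nabla v=-\nabla_yF/\partial_zF$ at $(y,v)$. There $\partial_zF=\kappa+O(\delta)$. Because $f_0(y,\gamma_0(y))$ is constant,
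\[
\nabla_yF=v\nabla\kappa+\nabla\bar u+O\big(v^2/h_0+|v|h_0^{s-2}\big)=-\kappa\nabla v_1+O(\delta^2).
\]
Hence $Je=O(\delta^2)$.

The components of $Jv_1$ are linear forms in jets of order at most one. Those of $h_0D^2v_1$ are linear forms in jets. In both cases the coefficients are bounded, because $\nabla\kappa$, $D^2\gamma_0$ and $h_0D^2\kappa$ are bounded. The coefficients of $Q_2$ have bounded gradients. An integration by parts therefore gives
\[
\int Q_2(Jv_1,Je)=\int\frac e{h_0}\,p'=\int p_2\,p'+O(\delta^4),
\]
where $p'$ is a linear form in jets with known bounded coefficients. Inserting all this in (\ref{taylor}), we find
\begin{align*}
\Phi(\gamma_0+v)-\Phi(\gamma_0)=\int wv_1&+\int\big[h_0w(p_2+p_3)+Q_2(Jv_1,Jv_1)\\
&\qquad+2p_2p'+Q_3(Jv_1,Jv_1,Jv_1)\big]+O(\delta^4).
\end{align*}
Lemma \ref{Lprod} covers every term of the second integral. The first equals $-\int w[f(y,\gamma_0)-c]/\kappa$ up to $O(t^s)=O(h^{2s-2})$.
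\end{pf}

\begin{remark}\label{RC2}{\em
If $g$ is only $C^2$, replace it in (\ref{taylor}) by its Taylor polynomial of degree one in $z$ at $\gamma_0(y)$. The new coefficients are $C^1$ in $y$, which is all that was used. The additional error is $O(h_0^{2s})$. It is $O(\delta^4)$ for $s\le2$, and $o(n^{-s/(2s+1)})$ for $s>d/2-1$.}
\end{remark}

\begin{pf}{Theorem \ref{T1}(i)}
Write $\rho=\rho_n(s,\ell)$. For $s>2$, the field $-w[\wh f_{h_1}(y,\gamma_0)-c]/\kappa$ estimates the linear term in Proposition \ref{P}. Its bias is $O(h_1^s)$, its mean is $O(h_0^s)$, and $\|\cdot\|_*\lesssim(nh_1)^{-1/2}=h_1^s/\sqrt\ell$. So for every $s>1$, the difference $\Phi(\gamma)-\Phi(\gamma_0)$ is estimable at rate $\rho$ by some field $Z$.

Cut the domain into cubes of side $h_0$, and let $S_i$ be the integral of $Z$ over the $i$-th cube. Then $\sum_i\Var S_i\lesssim\rho^2/\ell$ and $|\E S_i|\lesssim h_0^{m+s}+h_0^{m+2s-2}$. Since
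\[
\frac{m+s}{m+2s+1}>\frac s{2s+1},\qquad \frac{m+2s-2}{m+2s+1}>\frac{2s-2}{2s+1+m/2},
\]
we have $|\E S_i|\le\tau/2$ for $\tau=\rho/\ell$. Let $\bar S_i$ be the projection of $S_i$ onto $[-\tau,\tau]$. Then $\Var\bar S_i\le\Var S_i$, and
\[
\sum_i|\E\bar S_i-\E S_i|\le\sum_i\E\big(|S_i-\E S_i|-\tau/2\big)_+\le\sum_i\frac{\Var S_i}{2\tau}\lesssim\rho .
\]
The $\bar S_i$ split into a bounded number of families of independent variables. So $\Phi(\gamma_0)+\sum_i\bar S_i$ has mean squared error $O(\rho^2)$. By Bernstein's inequality, its error is $O(\rho+\tau\ell)=O(\rho)$ outside an event of probability $e^{-\ell}/C'$, for any prescribed $C'$.

Sum over the partition of unity, output zero if the construction is undefined, and project onto a fixed interval containing all values of $\lambda_c$ on $\F(s)$. The complement of $\mathcal E$ has probability at most $n^{-4}$, which is negligible. This proves (i) with $\rho_n$ in place of $r_n$, with constants uniform over $s\in[\underline s,\overline s]$. Lemma \ref{Lscale} completes the proof.
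\end{pf}

\begin{pf}{Theorem \ref{T3}(i)}
Take $\ell=3\log n$, the grid $s^{(j)}=\underline s+j/\log n$ in $[\underline s,\overline s]$, and a grid of levels with mesh $1/n$. For each grid level $c$ and each $j$, let $I_{j,c}$ be the interval of half-length $C\rho_n(s^{(j)},\ell)$ from the previous proof. We build it for the H\"older radius $C(1+L)$, so that it is valid on $\F(s)$ for all $s\in[s^{(j)},\overline s]$. Let $\wh j$ be the largest index for which $\bigcap_{j\le\wh j}I_{j,c}$ is nonempty. Let $\wh\lambda_c$ be the midpoint of this intersection, projected onto the fixed interval as before. At other levels use the nearest grid level.

Let $f\in\F(s)$, and let $j^*$ be the largest index with $s^{(j^*)}\le s$. With probability $1-O(n^{-2}\log n)$, every $I_{j,c}$ with $j\le j^*$ contains $\lambda_c(f,g)$. Then $\wh j\ge j^*$ and $\wh\lambda_c\in I_{j^*,c}$. By Lemma \ref{Lscale}, the error is $O(r_n(s,\log n))$ at all grid levels.

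In each cylinder, the graphs at two levels within $1/n$ of each other differ by $O(n^{-\min(s-1,1)})$ in $C^1$. So their integrals differ by this amount, which is $O(r_n(s,1))$.
\end{pf}

\begin{pf}{Theorems \ref{T1}(ii), \ref{T3}(ii) and \ref{T3}(iii)}
Changing the sign of $g$ if necessary, assume $g(x_0)>0$. Near $x_0$ use the smooth coordinates $(y,\tau)\in[-\varrho,\varrho]^d$, where $y$ is the projection onto the tangent plane at $x_0$ and $\tau=f^\circ-c$. The integral of $g$ over a graph $\tau=T(y)$ has the form $\Psi(T)=\int\Lambda(y,T,\nabla T)\,dy$. If $\varrho$ is small, then $\Lambda\in C^4$ and its Hessian $\Lambda_{qq}$ in the last argument is positive definite. For compactly supported $T$ that is small in $C^1$,
\begin{equation}\label{lowexp}
\Psi(T)-\Psi(0)=\int\bar wT+\tfrac12\int\nabla T^T\Lambda_{qq}(y,0,0)\nabla T+O\big(\|T\|_\infty\|T\|_{C^1}+\|T\|_{C^1}^3\big).
\end{equation}
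Here $\bar w$ is $w_g$ times the area element, so it has constant sign and is bounded away from zero. The same expansion holds around every nearby constant graph.

For small $b$, place $M\asymp b^{-m}$ disjoint cubes of side $b$ in $[-\varrho/2,\varrho/2]^m$. Let $\phi_i$ be copies, rescaled to these cubes, of a smooth bump with values in $[0,1]$ that equals one on an open set. Let $\psi\ge0$ be smooth, supported in $(-1,1)$, and equal to one on $[-1/2,1/2]$. Put
\[
u_i=\phi_i(y)\big[\psi(\tau/b)-a_i\psi(\tau/b-2)\big],
\]
with $a_i\asymp1$ chosen so that $\int u_i\,dx=0$. If $|\theta_i|\le\epsilon b^s$ for a small constant $\epsilon$, then $f_\theta=f^\circ-\sum_i\theta_iu_i$ belongs to $\F(s)$. Its level set in the box is exactly the graph of $T=\sum_i\theta_i\phi_i$. Under $f^\circ$, the likelihood ratios of the sample satisfy
\begin{equation}\label{chi}
\E_{f^\circ}[\mathsf L_\theta\mathsf L_{\theta'}]=\Big(1+\sum_i\theta_i\theta_i'\int u_i^2/f^\circ\Big)^n,\qquad \int u_i^2/f^\circ\lesssim b^d .
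\end{equation}
Below, $\ell$ is $1$ or $\log n$. By Remark \ref{R1}a, each term of (\ref{rate}) needs to be treated only in the range stated.

\smallskip{\em (a) The first term, $s\ge s_2$.} Take $b=(\ell/n)^{1/(2s+1)}$ and all $\theta_i=\epsilon b^s$. By (\ref{chi}), $\E_{f^\circ}\mathsf L_\theta^2\le e^{C\epsilon^2\ell}$. Since $s>2$, (\ref{lowexp}) gives $|\Psi(T)-\Psi(0)|\gtrsim\epsilon b^s$.

\smallskip{\em (b) The second term, $s\le s_2$.} Take $b=(\ell/n^2)^{1/(4s+d+1)}$ and $\theta_i=\pm\epsilon b^s$ with independent fair signs. By (\ref{chi}), the likelihood ratio of the mixture has second moment at most
\[
\cosh(Cn\epsilon^2b^{2s+d})^M\le e^{C\epsilon^4\ell}.
\]
The quadratic term in (\ref{lowexp}) is of order $\epsilon^2b^{2s-2}$, and the remainder is smaller. The linear term has mean zero and standard deviation $O(b^{s+m/2})$. This is $o(b^{2s-2})$, because $s_2<(d+3)/2$.

\smallskip
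In (a) and (b) we thus have a mixture $\mathbb Q$ with $\E_{f^\circ}(d\mathbb Q/d\PP_{f^\circ})^2\le e^{C\epsilon^2\ell}$. With prior probability tending to one, $|\lambda_c(f,g)-\lambda_c(f^\circ,g)|\ge2\Delta$, where $\Delta$ has the order of the relevant term of $r_n(s,\ell)$. For the event $E=\{|\wh\lambda-\lambda_c(f^\circ,g)|\ge\Delta\}$, the Cauchy--Schwarz inequality gives
\[
\mathbb Q(E)^2\le e^{C\epsilon^2\ell}\,\PP_{f^\circ}(E).
\]
For $\ell=1$, either $\PP_{f^\circ}(E)$ is bounded below or $\mathbb Q(E)\le1/2$. This proves Theorem \ref{T1}(ii) for $s\ge s_1$. Under the hypothesis of Theorem \ref{T3}(iii), take $\ell=\log n$ and $C\epsilon^2\le\eta/2$. Then $\PP_{f^\circ}(E)=O(n^{-\eta})$, so $\mathbb Q(E)\to0$, and the claim follows for $s\ge s_1$.

For Theorem \ref{T3}(ii), take $\ell=\log n$. Repeat the construction at $M'\asymp1/b$ levels in $[c_1,c_2]$ near $c$, spaced $4b$ apart. Perturbations at different levels have disjoint supports, so their likelihood ratios are uncorrelated under $f^\circ$. The average of the $M'$ mixtures therefore has $\chi^2$ divergence at most $n^{C\epsilon^2}/M'$ from $\PP_{f^\circ}$. This tends to zero for small $\epsilon$. With prior probability tending to one, the curve differs from that of $f^\circ$ by at least $2\Delta$ at some level. This proves the claim for $s\ge s_1$.

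\smallskip{\em (c) The third term, $s<s_1$.} Here one bound gives all three assertions. Let
\[
b=(\log n/n)^{1/(2s+d)},\qquad N=\lceil\log n\rceil,\qquad \bar h=\epsilon b^s/N,
\]
so that $\bar h^{2s-2}$ has the order of the third term. Let $\tilde\phi_i$ be rescaled copies of a nonzero bump, supported where $\phi_i=1$. Let $\varpi$ be smooth and $2$-periodic, equal to one near even integers and to zero near odd integers. Put
\[
q(y,\tau)=\epsilon\bar h^s\sum_i\tilde\phi_i(y)\sin(y_1/\bar h)\,\varpi(\tau/\bar h)\,\psi(\tau/b),\qquad
f^*=f^\circ-q+\chi^*\int q\,dx ,
\]
where $\chi^*$ is a fixed smooth density with compact support in $\{0<f^\circ<c\}$. We have $\|D^jq\|\lesssim\epsilon\bar h^{s-j}$ for $j\le2$. So for integers $0\le j_i\le N$, the density $f=f^*-\sum_i\bar hj_iu_i$ belongs to $\F(s)$. Its level set in the box is exactly the graph of
\[
T=T_0+\epsilon\bar h^s\sum_i\varpi(j_i)\,\tilde\phi_i\sin(y_1/\bar h),\qquad T_0=\sum_i\bar hj_i\phi_i .
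\]
Indeed, $T/\bar h=j_i+o(1)$ on the support of $\tilde\phi_i$, and $f$ is increasing in $\tau$.

Under the prior $\pi_0$, respectively $\pi_1$, let the $j_i$ be independent Binomial$(N,1/2)$ variables conditioned to be even, respectively odd. The two laws have the same moments of every order $l<N$, because $\sum_j(-1)^j\binom Njj^l=0$.

Under $\pi_1$ we have $T=T_0$. Under $\pi_0$, apply (\ref{lowexp}) around the constant graph $\bar hj_i$ on the support of each $\tilde\phi_i$. Since $s<2$, this gives $\Psi(T)-\Psi(T_0)\gtrsim\epsilon^2\bar h^{2s-2}$.

It remains to control $\Psi(T_0)-\Psi(0)$. It is a sum of $M$ independent terms. Each is $O(b^{m+s-1})$, and equals a cubic polynomial in $j_i$ up to $O(b^{m+4s-4})$. So its means under the two priors differ by $O(b^{4s-4})$, and its standard deviations are $O(b^{m/2+s-1})$. Up to logarithms, $\bar h^{2s-2}$ equals $b^{2s(s-1)}$. The inequality $s<s_1$ can be written as $2(s-1)(2s+1)<m(2-s)$, and this implies $m/2+s-1>2s(s-1)$. Also $4s-4>2s(s-1)$. So both quantities are $o(\bar h^{2s-2})$. Hence, with prior probabilities tending to one, the values of $\lambda_c$ under $\pi_0$ and $\pi_1$ are separated by a multiple of $\bar h^{2s-2}$.

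Finally we compare the two mixtures. Condition on which support of a $u_i$, if any, each observation falls in. The law of these labels does not depend on the $j_i$. Given the labels, both mixtures are products over $i$. Suppose the $i$-th support has $f^*$-mass $P_i$ and contains $n_i$ points. Relative to the conditional law under $f^*$, these points have likelihood ratio $\prod(1-\bar hj_iu_i/f^*)$. Expand the product into orthogonal terms. The terms of degree $l<N$ agree under the two priors. So the squared $L^2$ distance between the two mixed ratios is at most
\[
\sum_{l\ge N}\binom{n_i}lN^{2l}\Big(\frac{\bar h^2}{P_i}\int u_i^2/f^*\Big)^l .
\]
Since $\E\binom{n_i}l\le(nP_i)^l/l!$, the expectation of this bound is at most
\[
\sum_{l\ge N}\frac{(C\epsilon^2nb^{2s+d})^l}{l!}\le\sum_{l\ge N}(Ce\,\epsilon^2)^l\le n^{-4}
\]
for small $\epsilon$. The total variation distance between the mixtures is therefore at most $Mn^{-2}\to0$. No test separates the two priors, and so the maximal risk of any estimator is at least a multiple of $\bar h^{2s-2}$.
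\end{pf}

\begin{pf}{Theorem \ref{T2}}
In (ii) and (iii) put $b_n=n^{-1/(2s+1)}$. For (i) and (ii), choose $n_0=o(n)$ such that
\[
n_0^{-4(s-1)/(4s+d+1)}=o\big((nb_n)^{-1/2}\big).
\]
This is possible by the assumption on $b_n$ in (i), and because $s>s_2$ in (ii).

Apply Proposition \ref{P} with $\ell=1$ to the first $n_0$ observations. Let $\wh\M$ be the $c$-level set of $f_0$ in $\{\|x\|\le R_0\}$, and let $w_0=\dv(g\n_0)/\|\nabla f_0\|$. On each graph, $dy/\kappa=d\mathscr H/\|\nabla f_0\|$. Sum $\Phi(\gamma_0)+\int Z$ over the partition of unity and use Chebyshev's inequality. We obtain a statistic $\wh R$ such that, uniformly over $\F(s)$,
\begin{equation}\label{linear}
\lambda_c(f,g)=\wh R-\int_{\wh\M}w_0(f-c)\dH+o_p\big((nb_n)^{-1/2}\big).
\end{equation}
On $\mathcal E$, the pilot converges to $f$ in $C^2$. Hence $\int_{\wh\M}F(w_0)\dH\to_P\int_{\M_c}F(w_g)\dH$ for every continuous $F$. Also $\wh\M$ has reach bounded below (Federer, 1959). In a fixed tube around it we can therefore write $x=x'+z\n_0(x')$ with $x'\in\wh\M$. The volume element is $\mathcal J(x)\,d\mathscr H(x')\,dz$, with $\mathcal J=1+O(|z|)$.

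Given a bandwidth function $b(x')\asymp b_n$ on $\wh\M$, define
\[
\Xi(x)=\frac{w_0(x')\,\K(z/b(x'))}{b(x')\,\mathcal J(x)},\qquad
\wh\lambda=\wh R+c\int_{\wh\M}w_0\dH-\frac1{n-n_0}\sum_{i>n_0}\Xi(X_i).
\]
Condition on the first $n_0$ observations. The restriction of $f$ to any line has seminorm at most $L$, so
\begin{align}
\Big|\E\,\Xi(X_n)-\int_{\wh\M}w_0f\dH\Big|&\le L\,\mathcal B_s(\K)\int_{\wh\M}|w_0|\,b^s\dH,\label{bias}\\
\Var\,\Xi(X_n)&=c\,\|\K\|_2^2\int_{\wh\M}w_0^2\,b^{-1}\dH+O(1).\label{var}
\end{align}
Moreover $|\Xi|\lesssim1/b_n$ and $nb_n\to\infty$. Thus the Lindeberg condition holds uniformly at the scale $(nb_n)^{-1/2}$.

\smallskip{\em Part (i).} Take $b\equiv b_n$. The assumption implies $nb_n^{2s+1}\to0$, so the bias is negligible. The claim follows from (\ref{linear}) and (\ref{var}), with $\wh\sigma^2=c\|\K\|_2^2\int_{\wh\M}w_0^2\dH$.

\smallskip{\em Part (ii).} Fix $\epsilon>0$ and a kernel with $\mathcal B_s(\K)+\|\K\|_2\le\mathcal A_s+\epsilon$. Put
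\[
\wh W=\epsilon+\int_{\wh\M}(|w_0|+\epsilon)^p\dH,\qquad
\wh\beta=\Big(\frac{c\,z_{\alpha/2}^2}{nL^2\wh W}\Big)^{\frac1{2s+1}},\qquad
b=\wh\beta\,(|w_0|+\epsilon)^{\frac1{s+1}} .
\]
Note that $1+s/(s+1)=2-1/(s+1)=p$. So the bias in (\ref{bias}) is at most $\mathcal B_s(\K)L\wh\beta^s\wh W$. By (\ref{var}), $z_{\alpha/2}$ times the standard deviation of the sample mean is at most $(\|\K\|_2+o(1))L\wh\beta^s\wh W$. Therefore the interval
\[
\wh\lambda\pm(\mathcal A_s+2\epsilon)L\wh\beta^s\wh W
\]
satisfies (\ref{honest}). Its half-length, divided by $b_n^s$, converges in probability to a limit that tends to $D_\alpha(f)$ as $\epsilon\to0$. Let $\epsilon$ decrease to zero sufficiently slowly with $n$.

\smallskip{\em Part (iii).} We first show that there are $\phi\in C_c^\infty(\R)$ with $[\phi]_s\le1$, $\|\phi\|_2\le1$ and $\phi(0)\ge\mathcal A_s-\epsilon$, for any $\epsilon>0$. For $R\ge1$ let
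\[
\mathcal A(R)=\sup\{\phi(0):[\phi]_s\le1,\ \|\phi\|_{L^2[-R,R]}\le1\}.
\]
By the Hahn--Banach theorem, extend the functional $(\phi,\phi|_{[-R,R]})\mapsto\phi(0)$ to all pairs $(\phi,\psi)$ with $\psi\in L^2[-R,R]$, keeping the bound $\mathcal A(R)\max\{[\phi]_s,\|\psi\|_2\}$. This produces $\K\in L^2[-R,R]$ with $\mathcal B_s(\K)+\|\K\|_2\le\mathcal A(R)$. Convolving $\K$ with a narrow smooth kernel of high order increases the left side by an arbitrarily small amount. Hence $\mathcal A_s\le\mathcal A(R)$.

The derivatives of order less than $s$ of a feasible $\phi$ are bounded on $[-R,R]$, uniformly in $R$. So multiplying $\phi$ by a smooth cutoff at scale $R$ increases $[\phi]_s$ by $o(1)$ as $R\to\infty$. Mollifying and normalizing gives the required function.

Now write $x=x'+z\n(x')$ near the level set $\M_c$ of $f^\circ$. For smooth functions $\beta>0$ and $\varsigma$ on $\M_c$, with $\sup|\varsigma|<1$, put
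\[
u(x)=L\,\varsigma(x')\,(b_n\beta(x'))^s\,\phi\Big(\frac z{b_n\beta(x')}\Big),\qquad
f_\pm=f^\circ\pm\Big(u-\chi^*\int u\Big),
\]
with $\chi^*$ as in construction (c). Note that $\int u=O(b_n^{s+1})$.

We check that $f_\pm\in\F(s)$. With $k=\lceil s\rceil-1$, we have $\|D^ku\|_\infty=O(b_n^{s-k})$ and
\[
D^ku=L\,\varsigma\,(b_n\beta)^{s-k}\phi^{(k)}\big(z/(b_n\beta)\big)\,\n^{\otimes k}+E_n ,
\]
where $E_n$ has Lipschitz constant $o(1)$. The first term has H\"older constant at most $L\sup|\varsigma|$ in $z$, and Lipschitz constant $o(1)$ in $x'$. For pairs of points at distance at most $\sqrt{b_n}$, the H\"older quotient of $D^kf_\pm$ is thus at most $L\sup|\varsigma|+o(1)$. Here we use that $f^\circ$ is smooth and $s-k<1$. For all other pairs, the quotient is at most $[f^\circ]_s+o(1)$. So $[f_\pm]_s\le L$ for large $n$, and the other conditions in (F) are stable under perturbations that are small in $C^1$.

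Apply (\ref{taylor}) around the graphs of $f^\circ$, and note that $\|u\|_{C^1}^2=o(b_n^s)$. We get
\begin{gather*}
b_n^{-s}\,[\lambda_c(f_+,g)-\lambda_c(f_-,g)]\to-2L\phi(0)\int_{\M_c}w_g\,\varsigma\,\beta^s\dH,\\
n\int\frac{(f_\pm-f^\circ)^2}{f^\circ}\to\Delta^2:=\frac{L^2\|\phi\|_2^2}c\int_{\M_c}\varsigma^2\beta^{2s+1}\dH .
\end{gather*}
Let $W=\int_{\M_c}|w_g|^p\dH$, and consider the formal choice
\[
\varsigma=-\mathrm{sign}\,w_g,\qquad \beta=\Big(\frac{c\,z_{\alpha/2}^2}{L^2W}\Big)^{\frac1{2s+1}}|w_g|^{\frac1{s+1}} .
\]
It gives $\Delta\le z_{\alpha/2}$, and makes the first limit equal to $2D_\alpha(f^\circ)\phi(0)/\mathcal A_s$. Approximate it by smooth functions and shrink $\varsigma$ slightly. In this way we can arrange that $\Delta<z_{\alpha/2}$ and that the first limit exceeds $2D$.

Since $(f_\pm-f^\circ)/f^\circ\to0$ uniformly, the log-likelihood ratios of $f_\pm$ to $f^\circ$ are $\pm\Delta Y_n-\Delta^2/2+o_p(1)$, with $Y_n\to_D\mathscr N(0,1)$ under $f^\circ$. So the laws under $f_\pm$ are contiguous to the law under $f^\circ$. By the Neyman--Pearson lemma, the two error probabilities of any test between $f_+$ and $f_-$ sum to at least $2\,\PP(\mathscr N(0,1)>\Delta)-o(1)$. This limit is greater than $\alpha$.

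Suppose that $\PP_{f^\circ}(\wh b-\wh a\le2Db_n^s)\to1$ along a subsequence. By contiguity the same holds under $f_-$. Decide for $f_+$ when $\wh b\ge\lambda_c(f_+,g)$. By (\ref{honest}), the error probability under $f_+$ is at most $\alpha/2+o(1)$. Under $f_-$, an error together with $\wh b-\wh a\le2Db_n^s$ forces $\wh a>\lambda_c(f_-,g)$. So this error probability is also at most $\alpha/2+o(1)$, which is a contradiction.
\end{pf}

\section*{References}
\begin{description}\itemsep0em
\item Armstrong, T.B. and Koles\'ar, M. (2018). Optimal inference in a class of regression models. {\em Econometrica} {\bf 86} 655--683.
\item Bickel, P.J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. {\em Sankhy\=a Ser. A} {\bf 50} 381--393.
\item Birg\'e, L. and Massart, P. (1995). Estimation of integral functionals of a density. {\em Ann. Statist.} {\bf 23} 11--29.
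\item Brown, L.D. and Low, M.G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. {\em Ann. Statist.} {\bf 24} 2524--2535.
\item Cadre, B. (2006). Kernel estimation of density level sets. {\em J. Multivariate Anal.} {\bf 97} 999--1023.
\item Cai, T.T. and Low, M.G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. {\em Ann. Statist.} {\bf 39} 1012--1041.
\item Chen, X. and Gao, W.Y. (2026). Thin sets are not equally thin: minimax learning of submanifold integrals. {\em arXiv:2507.12673}.
\item Cuevas, A., Fraiman, R. and Pateiro-L\'opez, B. (2012). On statistical properties of sets fulfilling rolling-type conditions. {\em Adv. Appl. Probab.} {\bf 44} 311--329.
\item Donoho, D.L. (1994). Statistical estimation and optimal recovery. {\em Ann. Statist.} {\bf 22} 238--270.
\item Efromovich, S. and Low, M. (1996). On optimal adaptive estimation of a quadratic functional. {\em Ann. Statist.} {\bf 24} 1106--1125.
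\item Federer, H. (1959). Curvature measures. {\em Trans. Amer. Math. Soc.} {\bf 93} 418--491.
\item Han, Y., Jiao, J. and Mukherjee, R. (2020). On estimation of $L_r$-norms in Gaussian white noise models. {\em Probab. Theory Related Fields} {\bf 177} 1243--1294.
\item Ingster, Yu.I. (1987). Minimax testing of nonparametric hypotheses on a distribution density in the $L_p$ metrics. {\em Theory Probab. Appl.} {\bf 31} 333--337.
\item Kerkyacharian, G. and Picard, D. (1996). Estimating nonquadratic functionals of a density using Haar wavelets. {\em Ann. Statist.} {\bf 24} 485--507.
\item Last, G. and Penrose, M.D. (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. {\em Probab. Theory Related Fields} {\bf 150} 663--690.
\item Lepski, O.V. (1990). On a problem of adaptive estimation in Gaussian white noise. {\em Theory Probab. Appl.} {\bf 35} 454--466.
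\item Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. {\em Probab. Theory Related Fields} {\bf 113} 221--253.
\item Qiao, W. (2021). Nonparametric estimation of surface integrals on level sets. {\em Bernoulli} {\bf 27} 155--191. {\em arXiv:1804.03601}.
\item Qiao, W. and Polonik, W. (2019). Nonparametric confidence regions for level sets: statistical properties and geometry. {\em Electron. J. Stat.} {\bf 13} 985--1030.
\item Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. {\em arXiv:0805.3040}.
\item Schmalzing, J. and G\'orski, K.M. (1998). Minkowski functionals used in the morphological analysis of cosmic microwave background anisotropy maps. {\em Mon. Not. Roy. Astron. Soc.} {\bf 297} 355--365.
\end{description}
\end{document}
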